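# Asymptotic efficiency of nested Kriging with randomly formed sub-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriging is expensive on large data sets, and a common remedy is to split the $n$ observations into $p$ groups and aggregate the $p$ resulting predictions. Nested Kriging, the best linear aggregation, is known to be consistent. This article proves that it is asymptotically as accurate as full Kriging, even when the groups are drawn at random. The process is of Matérn type, with any smoothness and in any dimension, and is observed without noise at random or quasi-uniform points. In the interior of the domain, the relative excess mean square error is at most $Cp^{-\gamma}$ for all $1\le p\le n$, with $\gamma>0$. In contrast, for differentiable processes, every linear predictor that ignores the covariances between random groups can lose a power of $p$. Spatial clustering is also analyzed: it is efficient inside the clusters, but can lose a constant factor at their interfaces.

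## 1 Introduction

Kriging (Matheron, 1970; Stein, 1999) predicts a Gaussian random field from finitely many of its values. It is a standard tool in geostatistics, computer experiments (Sacks et al., 1989) and machine learning (Rasmussen and Williams, 2006).

Let $Y$ be a centered Gaussian process on $\mathbb R^d$ with known covariance function $k$. It is observed exactly on a set $X=\{x_1,\dots,x_n\}$ contained in a bounded domain $D$. At $x\in D$, the full Kriging mean and variance are
$$
M_{full}(x)=k(x,X)k(X,X)^{-1}Y(X),\qquad v_{full}(x)=k(x,x)-k(x,X)k(X,X)^{-1}k(X,x). \tag{1}
$$
Their direct computation takes $O(n^3)$ operations and $O(n^2)$ storage.

This cost has motivated low rank approximations (Stein, 2014), tapering (Furrer et al., 2006), nearest neighbor models (Datta et al., 2016) and aggregation methods. An aggregation method partitions $X$ into $X_1,\dots,X_p$, computes the Kriging mean $M_i(x)$ and variance $v_i(x)$ from each group, and combines the results. Products of experts and Bayesian committee machines (Hinton, 2002; Tresp, 2000; Deisenroth and Ng, 2015) use weights that depend on the variances. Nested Kriging (Rullière et al., 2018) uses the best linear predictor of $Y(x)$ from $M(x)=(M_1(x),\dots,M_p(x))^t$:
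$$
M_{\mathcal A}(x)=k_M(x)^tK_M(x)^{-1}M(x),\qquad v_{\mathcal A}(x)=k(x,x)-k_M(x)^tK_M(x)^{-1}k_M(x). \tag{2}
$$
Here $K_M(x)$ is the covariance matrix of $M(x)$ and $k_M(x)=\mathrm{Cov}[M(x),Y(x)]$. A pseudo-inverse is used if needed. With about $\sqrt n$ groups of comparable sizes, a prediction takes $O(n^2)$ operations and $O(n)$ storage.

The closest earlier work is Bachoc et al. (2022). They prove that nested Kriging is consistent under infill asymptotics and that several variance-based aggregations need not be. For the exponential covariance in dimension one, they show that (2) coincides with (1) exactly when the groups consist of consecutive points. This result and their experiments lead them to recommend clustering, and they suggest a finer asymptotic comparison with full Kriging as future work. Liu et al. (2018) and Nakai-Kasai and Tanaka (2022) obtain consistency results for related aggregations.

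In regression with noise, optimal rates are known for suitably tuned divide-and-conquer methods, under upper limits on the number of groups (Zhang et al., 2015; Szabó and van Zanten, 2019; Szabó et al., 2023). Arora and Geoga (2026) approach full Kriging by conditioning on a few linear combinations of the data, but these are computed from the full covariance matrix. None of these results tells how much of the accuracy of (1) survives when each group is separately reduced to one number.

This article shows that asymptotically all of it survives, in the sense of asymptotic efficiency (Stein, 1999), and that this requires no care in forming the groups. If observations are assigned to groups at random, the ratio of the mean square errors of (2) and (1) tends to one as soon as $p\to\infty$. The groups may be large or of bounded average size. Such a conclusion is out of reach of methods that ignore the covariances between groups, which fail even to attain the optimal rate for differentiable processes.

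Section 2 gives the assumptions and the lower bound for covariance-free methods. Section 3 states the efficiency theorem and explains its mechanism. Section 4 compares random groups with clusters, Sect. 5 treats groups of equal size, and Sect. 6 concludes. Most proofs are in the appendix.

## 2 Covariance-free aggregation on random groups

The following assumptions are in force throughout the article.

**Assumption 1 (Covariance).** There are $\nu>0$ and a smooth even function $A$ such that, with $s=\nu+d/2$ and for every multi-index $\mathbf j$,
$$
k(y,z)=(2\pi)^{-d}\int e^{i\xi\cdot(y-z)}\frac{d\xi}{A(\xi)},\qquad A(\xi)\ge c(1+|\xi|)^{2s},\qquad |\partial^{\mathbf j}A(\xi)|\le C_{\mathbf j}(1+|\xi|)^{2s-|\mathbf j|}.
$$

This covers Matérn covariances of any smoothness $\nu$, with or without geometric anisotropy, and their finite sums. Let $\delta=n^{-1/d}$ be the typical spacing of the design, and let $B(y,\rho)$ denote a closed ball.

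**Assumption 2 (Design).** The points $x_1,\dots,x_n\in D$ are independent of each other and of $Y$, with laws that may depend on $n$. There are constants $c_0,C_0>0$ and $\rho_0\in(0,1]$ such that:

- **(H1)** $\mathrm E\,\#(X\cap B)\ge c_0n\rho^d$ for every ball $B\subset B(x,\rho_0)$ of radius $\rho\ge C_0\delta$.
- **(H2)** $\sum_{l\ne j}\mathrm P(|x_l-x_j|\le\rho\mid x_j)\le C_0n\rho^d$ almost surely, for all $j$ and all $\rho>0$.

Deterministic points are allowed, so grids and quasi-uniform designs qualify at interior points $x$. Some statements use the following special case.

- **(H3)** The points are i.i.d. with a fixed bounded density, which is bounded away from zero on $B(x,\rho_0)$.

Below, $c$ and $C$ are positive constants that may depend on $k$, $D$ and the constants of the assumptions, but never on $n$ or $p$. Expectations are taken over the process, the design and the groups. The benchmark is given by the classical bounds, recalled in Appendix A,
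$$
v_{full}(x)\ge c\,\mathrm{dist}(x,X)^{2\nu},\qquad \mathrm E[v_{full}(x)]\le Cn^{-2\nu/d}. \tag{3}
$$
Under (H3), $\mathrm E[v_{full}(x)]$ is therefore of exact order $n^{-2\nu/d}$.

**Definition 1 (Random groups).** Each observation point receives a uniform label in $\{1,\dots,p\}$, independently of everything else. The group $X_i$ consists of the points with label $i$, and $M_i=0$ if it is empty.

**Definition 2 (Covariance-free predictor).** A predictor $\widehat M(x)=\sum_jc_jY(x_j)$ is covariance-free if its weights are measurable functions of the labels and of the $p$ covariance matrices of the vectors $(Y(x),Y(X_i))$.

This class contains every aggregation of $M_1(x),\dots,M_p(x)$ with weights computed from the variances. It also allows the sub-models themselves to be modified. Only the blocks $k(X_i,X_l)$ with $i\neq l$ are unavailable.

**Proposition 1 (Covariance-free predictors miss the optimal rate).** *Let $\nu>1$, and assume (H3) with a density that is symmetric about $x$. For $1\le p\le n$ random groups, every covariance-free predictor satisfies*
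$$
\mathrm E\big[(Y(x)-\widehat M(x))^2\big]\ge c\,p^{\kappa}\,n^{-2\nu/d},\qquad \kappa=\frac{4\nu(\nu-1)}{d(4\nu-2+d)}.
$$

The proof is given in Appendix B. The proposition applies, for instance, at the center of a uniformly sampled cube.

**Remark 1.** The threshold $\nu=1$ cannot be lowered. For $\nu<1$ one has $\min_iv_i(x)\le C\,\mathrm{dist}(x,X)^{2\nu}$, so the sub-model with the smallest variance already has the optimal rate.

## 3 The nested Kriging prediction on random groups

### 3.1 Asymptotic efficiency

The predictor $M_{\mathcal A}(x)$ is the orthogonal projection of $M_{full}(x)$ on the span of the sub-models. Their mean square difference is thus the excess variance $v_{\mathcal A}(x)-v_{full}(x)$, which the main result bounds.

**Theorem 1 (Efficiency of nested Kriging).** *Under Assumptions 1 and 2, there is $\gamma>0$, depending only on $\nu$ and $d$, such that for all $n$ and all $1\le p\le n$, nested Kriging on $p$ random groups satisfies*
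$$
\mathrm E\big[(M_{\mathcal A}(x)-M_{full}(x))^2\big]=\mathrm E\big[v_{\mathcal A}(x)-v_{full}(x)\big]\le C\,p^{-\gamma}\,n^{-2\nu/d}. \tag{4}
$$

The proof is given in Appendix C. Nested Kriging thus has the full Kriging rate for every number of groups. The next corollary shows that it also has the same constant when $p\to\infty$.

**Corollary 1.** *Consider $1\le p\le n$ random groups.*

*(i) Under (H3),*
$$
1\le \frac{\mathrm E[(Y(x)-M_{\mathcal A}(x))^2]}{\mathrm E[(Y(x)-M_{full}(x))^2]}\le1+Cp^{-\gamma},
$$
*and $v_{\mathcal A}(x)/v_{full}(x)\to1$ in probability whenever $p\to\infty$.*

*(ii) Suppose that Assumption 2 holds, with the same constants, at every point of a fixed set $D_0$ of positive volume. Then*
$$
\int_{D_0}\mathrm E[v_{\mathcal A}(x)]\,dx\le(1+Cp^{-\gamma})\int_{D_0}\mathrm E[v_{full}(x)]\,dx.
$$

*(iii) Let $c_{\mathcal A}$ and $c_{full}$ be the covariance functions of $Y-M_{\mathcal A}$ and $Y-M_{full}$, given the design and the groups. In the setting of (ii), for all $x,x'\in D_0$,*
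$$
\mathrm E\,|c_{\mathcal A}(x,x')-c_{full}(x,x')|\le Cp^{-\gamma}n^{-2\nu/d}.
$$

*Proof.* Under (H3), $\mathrm P(\mathrm{dist}(x,X)\le u\delta)\le Cu^d$, so (i) follows from (3) and (4). Any $n$ points satisfy $\int_{D_0}\mathrm{dist}(x,X)^{2\nu}dx\ge c\delta^{2\nu}$, which gives (ii). By orthogonality, $c_{\mathcal A}-c_{full}$ is the covariance function of $M_{\mathcal A}-M_{full}$, and (iii) follows from the Cauchy–Schwarz inequality. ∎

By Proposition 4 of Bachoc et al. (2022), $c_{\mathcal A}$ is the posterior covariance of their aggregated process. Part (iii) therefore concerns the covariances used for conditional simulation.

### 3.2 Why random groups lose no information

A random group has spacing $h=\delta p^{1/d}$, much larger than $\delta$. By the screening effect (Stein, 2002, 2011), full Kriging depends mainly on the observations within a few multiples of $\delta$ from $x$. When $p$ is large, these fall in different groups.

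A sub-model containing such a point $y$ reports $Y(y)$ plus a correction computed from the rest of its group. For $\nu>1$, the errors in these corrections are heuristically of size $\delta h^{\nu-1}$. This is much larger than the target accuracy $\delta^\nu$. The proof shows that the other sub-models cancel the errors, in three steps.

1. With high probability, a sub-model lies almost within $\delta^\nu$ of a fixed space of dimension $o(p)$.
2. Hence most sub-models are close to the span of the others. So are most hypothetical sub-models obtained by adding a point to a group or removing one.
3. Comparing a group with and without an added point $z$ gives access to its Kriging residual at $z$. The difference between the residuals of two groups is smooth near $x$. It can thus be extrapolated from distances almost $h$ down to $y$, where its increment is recovered with an error negligible compared with $\delta^\nu$.

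The second step is related to the near-optimality of random information in approximation theory (Krieg and Ullrich, 2021). The third step turns an almost optimal rate into the optimal constant.

## 4 Impact of the group choice

The first result of this section supports clustering. It applies to any partition, including one computed from the design.

**Proposition 2 (Efficiency inside a cluster).** *Let $0<R\le\rho_0$ and $\nu\le a<\nu+d$. Suppose that, almost surely, a single group contains $X\cap B(x,R)$. Then, with constants that also depend on $a$,*
$$
\mathrm E[v_{\mathcal A}(x)-v_{full}(x)]\le Cn^{-2\nu/d}(\delta/R)^{2a}+C\exp(-cnR^d).
$$

The next proposition shows that efficiency can fail where two clusters meet. It also shows that the condition $p\to\infty$ in Corollary 1 cannot be dropped.

**Proposition 3 (Lower bounds for nested Kriging).** *Let $d\ge2$ and $\nu>1$, and assume (H3). There are $c,\sigma>0$ such that the following hold for large $n$.*

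*(i) For $p\ge2$ random groups, $\mathrm E[v_{\mathcal A}(x)-v_{full}(x)]\ge c\,p^{-1}n^{-2\nu/d}$.*

*(ii) Let the groups be the intersections of $X$ with the cells of a deterministic partition of $D$. Suppose that, inside $B(x,\delta/4)$, this partition consists of two cells separated by a hyperplane at distance at most $\sigma^2\delta$ from $x$. Then $\mathrm E[v_{\mathcal A}(x)-v_{full}(x)]\ge c\,n^{-2\nu/d}$.*

Both propositions are proved in Appendix D. In the setting of Proposition 3, nested Kriging on $2\le p\le n$ random groups is asymptotically efficient if and only if $p\to\infty$.

**Remark 2.** Divide a uniformly sampled cube into $p$ congruent sub-cubes, with $2^d\le p\le n$, $d\geq 2$ and $\nu>1$. Part (ii) applies on an interior set of volume of order $(p/n)^{1/d}$. For large $p$, random groups are strictly better than these clusters at every point of that set. If $n/p$ stays bounded, they are also strictly better in integrated error over the interior.

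## 5 Extension to groups of equal size

Random partitions are often constrained to have equal sizes. For i.i.d. designs, the theorem extends to this case over a range that includes the usual choice $p=\sqrt n$.

**Proposition 4 (Equal group sizes).** *Assume (H3), and let $n=pm$ with integers $1\le p\le m$. Partition the observation points uniformly at random into $p$ groups of size $m$. Then (4) and the conclusions of Corollary 1(i) hold.*

The proof is given in Appendix E.

## 6 Concluding remarks

Reducing each group of observations to a single prediction need not cost any asymptotic accuracy. Nested Kriging matches full Kriging even on groups chosen without looking at the locations. For differentiable processes, the covariances between groups are indispensable to this result.

Several questions remain open. The exponent $\gamma$ given by the proof is small, while Proposition 3 only shows that it cannot exceed one in general. The theorem therefore does not settle the choice of groups at moderate $p$, where the experiments of Bachoc et al. (2022) favor clustering. Prediction at the boundary of $D$, measurement errors and estimated covariance parameters are not covered here.

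## Appendix A: Preliminary estimates

### A.1 Notation and standard facts

Take $x=0$ and write $B_\rho=B(0,\rho)$. Let $R_D=\max(1,\mathrm{diam}\,D)$. In scaling estimates, all radii are bounded by a fixed multiple of $R_D$. Fix a smooth even function $\beta$ with values in $[0,1]$, equal to $1$ on $B_1$ and supported in the interior of $B_2$. Set $\beta_\rho=\beta(\cdot/\rho)$.

The reproducing kernel Hilbert space of $k$ is $H=H^s(\mathbb R^d)$, with inner product $\langle f,g\rangle=(2\pi)^{-d}\int A\hat f\,\overline{\hat g}$. Its norm $\|\cdot\|$ is equivalent to the Sobolev norm, and $\|g(\cdot/\rho)\|\le C\rho^{-\nu}\|g\|$.

For a finite combination $U=\sum c_zY(z)$, write $U[f]=\sum c_zf(z)$. Distances between such variables are $L^2$ distances with the locations held fixed. The isometry $Y(z)\mapsto k(\cdot,z)$ gives
$$
\mathrm{dist}\big(U,\mathrm{span}(U_1,\dots,U_l)\big)=\sup\{|U[f]|:\ \|f\|\le1,\ U_1[f]=\dots=U_l[f]=0\}. \tag{5}
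$$

For a finite set $G$, let $M_G$ be the Kriging predictor of $Y(0)$ from $Y(G)$. Let $P_G$ be the orthogonal projection of $H$ on $\mathrm{span}\{k(\cdot,z):z\in G\}$. Then $P_Gf$ interpolates $f$ on $G$, and $M_G[f]=P_Gf(0)$. Set
$$
e_G(f)=f(0)-P_Gf(0),\qquad S=\mathrm{span}(M_{X_1},\dots,M_{X_p}),\qquad \Delta=\mathrm{dist}(M_X,S).
$$
Thus $\Delta^2=v_{\mathcal A}(0)-v_{full}(0)$.

A set is called *$\theta$-dense* in a ball of radius $\rho$ if it meets every ball of radius $\theta\rho$ contained in that ball. Let $|f|_{s,B}$ denote the Sobolev–Slobodeckij seminorm of order $s$ on $B$. Three standard facts are used.

- **(F1)** If $|\partial^{\mathbf j}b(\xi)|\le C_{\mathbf j}(1+|\xi|)^{l-|\mathbf j|}$ for all $\mathbf j$, with $l>-d$, then the inverse Fourier transform of $b$ is smooth away from $0$ and bounded there by $C|z|^{-d-l}$ (E. M. Stein, 1993, Chap. VI, §4).
- **(F2)** For $g\in H^s(B_1)$ there is a polynomial $Q$ of degree less than $s$ with $\|g-Q\|_{H^s(B_1)}\le C|g|_{s,B_1}$ (Dupont and Scott, 1980).
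- **(F3)** A polynomial $Q$ of degree at most $N$ satisfies $\sup_B|\nabla Q|\le C_N\rho^{-1}\sup_B|Q|$ on a ball $B$ of radius $\rho$. Hence $\sup_B|Q|\le2\sup_{Z\cap B}|Q|$ if $Z$ is $\theta$-dense in $B$ and $\theta$ is small enough in terms of $N$ and $d$.

The first lemma is a form of the Sobolev bounds for functions with scattered zeros (Narcowich et al., 2005).

**Lemma 1.** *There is $\theta_0\in(0,1)$ such that, if the zeros of $f\in H$ are $\theta_0$-dense in $B=B(y,\rho)$, then $\|f(y+\rho\,\cdot)\|_{H^s(B_1)}\le C\rho^\nu|f|_{s,B}$. In particular,*
$$
\sup_B|f|\le C\rho^\nu\|f\|,\qquad \|f\|_{L^2(B)}\le C\rho^s|f|_{s,B},\qquad \|\beta_{\rho/2}(\cdot-y)f\|\le C\|f\|.
$$

*Proof.* Apply (F2) to $g=f(y+\rho\,\cdot)$, for which $|g|_{s,B_1}=\rho^\nu|f|_{s,B}$. Sobolev embedding gives $|Q|\le C|g|_{s,B_1}$ at the zeros of $g$, and (F3) extends this bound to $B_1$. Equivalence of norms on polynomials gives the first assertion. The others follow by embedding and scaling. ∎

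### A.2 Screening

Given $\theta\le\theta_0$, call $G$ *$L$-regular* if it is $\theta$-dense in $B_\rho$ for every $\rho\in[L,\rho_0]$. This condition is empty when $L>\rho_0$.

The next proof uses a cutoff and energy argument, of the kind used for local operators by Hangelbroek et al. (2010) and Schäfer et al. (2021). Here the operator may be nonlocal, and the design may become sparser away from $0$.

**Lemma 2 (Screening).** *Let $\nu\le a<\nu+d$, and let $\theta$ be small enough in terms of $a$ and $k$. If $G$ is $L$-regular, then $|e_G(f)|\le CL^\nu\|f\|$ for all $f\in H$. If moreover $f$ vanishes on $B_R$, then*
$$
|e_G(f)|\le CL^\nu(L/R)^a\|f\|.
$$

*Proof.* Let $\|f\|\le1$ and $u=f-P_Gf$. Then $\|u\|\le1$ and $u$ vanishes on $G$. Lemma 1 and Sobolev embedding give
$$
|u(z)|\le C\max(L,|z|)^\nu,\qquad z\in\mathbb R^d. \tag{6}
$$
This proves the first assertion. For the second, one may assume $8L\le R\le\rho_0$. The constants below do not depend on $\theta$.

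*Growth of $f$.* Let $l=\lfloor\nu\rfloor+1$, so that $\nu<l<2s$. By Cauchy–Schwarz in the Fourier domain, the differences of $f$ of order $l$ and step $w$ are bounded by $C|w|^\nu$. For $|z|>R$, take $w=z/\lceil l|z|/R\rceil$. Since $f(0)=\dots=f(lw)=0$, summing these differences $l$ times gives $|f(z)|\le CR^\nu(|z|/R)^l$. Together with (6), this yields
$$
\int_{|z|>R/2}(|f|+|u|)\,|z|^{-d-2s}dz\le CR^{-\nu-d}. \tag{7}
$$

*Localized errors.* Let $r_j=4^{-j}R/2$, $u_j=\beta_{r_j}u$ and $E_j=\|u_j\|$, for the indices $j\ge0$ with $r_j\ge L$. Lemma 1 gives $E_0\le C$. Every ball of radius $2\theta r_j$ in $\mathbb R^d$ contains a zero of $u_j$. Apply Lemma 1 on a cover of bounded overlap by balls of radius $2\theta r_j/\theta_0$, and interpolate between $L^2$ and $H^s$. This gives
$$
\|u_j\|_\infty\le Cr_j^\nu E_j,\qquad \|u_j\|_{L^2}\le C(\theta r_j)^sE_j,\qquad \|u_j\|_{H^{s-1/2}}\le C(\theta r_j)^{1/2}E_j. \tag{8}
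$$

*Recursion.* Let $j\ge1$ and $\chi=\beta_{r_j}$, so that $u_j=\chi u_{j-1}$. The function $\chi u_j$ vanishes on $G$, hence is orthogonal to $f-u$. Therefore
$$
E_j^2=\big(\langle\chi u_{j-1},u_j\rangle-\langle u_{j-1},\chi u_j\rangle\big)+\langle f-u+u_{j-1},\chi u_j\rangle. \tag{9}
$$
By considering whether $|\xi-\xi'|\le(1+|\xi'|)/2$, one deduces from Assumption 1 that
$$
|A(\xi)-A(\xi')|\le C|\xi-\xi'|\,(1+|\xi|)^{s-1/2}(1+|\xi'|)^{s-1/2}+C|\xi-\xi'|^{2s}.
$$
The first term of (9) is a bilinear form with Fourier kernel proportional to $(A(\xi)-A(\xi'))\hat\chi(\xi-\xi')$. By Young's inequality and (8), it is at most
$$
Cr_j^{-1}\|u_{j-1}\|_{H^{s-1/2}}\|u_j\|_{H^{s-1/2}}+Cr_j^{-2s}\|u_{j-1}\|_{L^2}\|u_j\|_{L^2}\le C\theta E_{j-1}E_j.
$$

In the second term of (9), the first function vanishes on $B_{4r_j}$ and the other is supported in $B_{2r_j}$. By (F1), this term is at most
$$
C\|u_j\|_{L^1}\int_{|z|>r_{j-1}}(|f|+|u|)\,|z|^{-d-2s}dz.
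$$
By (8), $\|u_j\|_{L^1}\le C\theta^sr_j^{\nu+d}E_j$, and the shell $r_{i+1}<|z|\le r_i$ contributes at most $Cr_i^{-\nu-d}E_i$ to the integral. With (7) and $s>1/2$, it follows that
$$
E_j\le C\theta^{1/2}\Big(4^{-j(\nu+d)}+\sum_{i<j}4^{-(j-i)(\nu+d)}E_i\Big).
$$
Since $a<\nu+d$, induction gives $E_j\le\max(1,E_0)\,4^{-ja}$ when $\theta$ is small enough. Applying the first bound of (8) at the last index $j$ concludes the proof. ∎

From now on, $a$ and $\theta$ are as in Lemma 2.

**Lemma 3 (Stability).** *Let $G$ be $L$-regular and $0<q\le L\le r\le\rho_0/2$. Suppose that $G\cap B_{2r}$ has at most $K$ points, at mutual distances at least $q$. Then for all $f\in H$,*
$$
|P_Gf(0)|\le CK(L/q)^\nu\max_{G\cap B_{2r}}|f|+CL^\nu(L/r)^a\|f\|.
$$

*Proof.* Let $f_1=\sum_{y\in G\cap B_{2r}}f(y)\beta_{q/2}(\cdot-y)$ and $f_2=f-f_1$. Both $|f_1(0)|$ and $L^\nu\|f_1\|$ are bounded by the first term of the claim. By Lemma 2, so is $|P_Gf_1(0)|$.

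The function $f_2$ vanishes on $G\cap B_{2r}$. Thus $\beta_rf_2$ vanishes on $G$, and $\|\beta_rf_2\|\le C\|f_2\|$ by Lemma 1. Hence $P_Gf_2(0)=-e_G((1-\beta_r)f_2)$, whose modulus is at most $CL^\nu(L/r)^a(\|f\|+\|f_1\|)$ by Lemma 2. ∎

**Lemma 4 (Sets that avoid a ball).** *Let $G$ be $L$-regular and disjoint from $B_R$, with $R\le L$. Let $\|f\|\le1$, $|z|\le R/2$ and $\alpha=\min(\nu,1)/2$.*

*(i) For an integer $N>2\nu+d$, the Taylor polynomial $Q$ of degree $N-1$ of $P_Gf$ at $0$ satisfies $|P_Gf(z)-Q(z)|\le C_NR^\nu(|z|/R)^N$.*

*(ii) There is a number $\psi_G(z)$, independent of $f$, such that*
$$
P_{G\cup\{z\}}f(0)=P_Gf(0)+\psi_G(z)\,(f-P_Gf)(z),\qquad |\psi_G(z)-1|\le C(L/R)^\nu(|z|/R)^\alpha.
$$

*Proof.* (i) Write $k(y,z)=k_0(y-z)$, and let $g=(1-\beta_{R/4})\partial^{\mathbf j}k_0$ with $|\mathbf j|=N$. By (F1), $\|g\|_{H^l}\le CR^{2\nu-N-l+d/2}$ for integers $l\ge0$. Interpolation gives $\|g\|\le CR^{\nu-N}$. For $|y|\le R/2$, the reproducing property gives $\partial^{\mathbf j}P_Gf(y)=\langle P_Gf,g(y-\cdot)\rangle$. Taylor's formula concludes.

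(ii) Let $W=Y-\mathrm E[Y\mid Y(G)]$. The identity is the Kriging update formula, with $\psi_G(z)=\mathrm{Cov}[W(0),W(z)]/\mathrm V[W(z)]$. Thus
$$
|\psi_G(z)-1|^2\le \mathrm V[W(0)-W(z)]\,/\,\mathrm V[W(z)].
$$
Testing (5) with $\beta_{R/4}(\cdot-z)$ gives $\mathrm V[W(z)]\ge cR^{2\nu}$. If $g$ vanishes on $G$ and $\|g\|\le1$, then $|g(0)-g(z)|\le CL^{\nu-\alpha}|z|^\alpha$. This follows from Lemma 1 on $B_L$ and the embedding $H^s\subset C^\alpha$, or from the embedding alone if $L>\rho_0$. By (5), the same bound holds for $\mathrm V[W(0)-W(z)]^{1/2}$. ∎

### A.3 Regularity of random sets

Fix finitely many balls of radius $\theta/8$ in $B_1$ such that every ball of radius $\theta/2$ in $B_1$ contains one of them. Their dilates by $\rho=2^{-j}\rho_0$, $j\geq 0$, are called the *test balls at scale $\rho$*. A set meeting all test balls at scales $\rho\ge L$ is $L$-regular.

Let $G$ be made of independent points, each of which may be absent. Suppose that its expected count in every test ball at scale $\rho\ge L$ is at least $c(\rho/h)^d$, for some $h\le L$. A union bound gives
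$$
\mathrm P(G\text{ is not }L\text{-regular})\le C\exp(-c(L/h)^d). \tag{10}
$$
With (H1) and Lemma 2, this shows that for $p\le n$ random groups,
$$
\mathrm E[v_1(0)^2]\le C(p/n)^{4\nu/d}. \tag{11}
$$
The case $p=1$ gives the upper bound in (3). The lower bound follows from (5) with a bump supported in $B(0,\mathrm{dist}(0,X))$.

Finally, for any ball $B$ of radius $\rho$,
$$
\mathrm E\,\#(X\cap B)\le C(1+n\rho^d). \tag{12}
$$
Indeed, if some $x_j$ falls in $B$ with positive probability, it suffices to apply (H2) to this index with radius $2\rho$ and to use independence.

## Appendix B: Proof of Proposition 1

For bounded $p$ the claim follows from (3), so let $p$ be large. Replacing a group $X_i$ by $-X_i$ preserves the law of the labeled design. It also preserves the matrices in Definition 2, hence the weights $(c_z)_{z\in X}$. Averaging over independent reflections of the groups shows that the mean square error equals $\mathrm E[T_0+\sum_{i=1}^pT_i]$, where, given the design and labels,
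$$
T_0=\mathrm V\Big[Y(0)-\sum_{z\in X}c_z\frac{Y(z)+Y(-z)}2\Big],\qquad T_i=\mathrm V\Big[\sum_{z\in X_i}c_z\frac{Y(z)-Y(-z)}2\Big].
$$

Let $\ell=p^{\kappa/(2\nu)}$, $\rho=\ell\delta$ and $R=c_1\delta p^{1/d}/\ell$. For small fixed $c_1>0$, first moment bounds show that the following hold together with probability at least $1/2$:

- The ball $B_{c_1\delta}$ contains no observation point.
- The ball $B_{2\rho}$ contains at most $\ell^d/c_1$ observation points.
- No point in $B_{2\rho}$ shares its label with another point in $B_R$.

For the last property, the expected number of such pairs is at most $Cn^2\rho^dR^d/p\le Cc_1^d$. Work on this event. Since $\ell^2=o(p^{1/d})$, one has $4\rho\le R$ for large $p$.

Testing with the even function $\beta_\rho$ gives $T_0\ge c\rho^{2\nu}(1-\sum_zc_z\beta_\rho(z))^2$. Hence either $T_0\ge c\rho^{2\nu}$, or $\sum_{z\in X\cap B_{2\rho}}|c_z|\ge1/2$.

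Consider the second case. For $z\in X_i\cap B_{2\rho}$, test $T_i$ with the odd function $y\mapsto(y\cdot z)|z|^{-2}\beta_{R/2}(y)$. It equals $1$ at $z$, vanishes on the rest of $X_i$, and has norm at most $CR^{1-\nu}/\delta$. Thus $T_i\ge c\,c_z^2\delta^2R^{2\nu-2}$. These points $z$ lie in distinct groups, so Cauchy–Schwarz gives
$$
\sum_{i=1}^pT_i\ge c\,\ell^{-d}\delta^2R^{2\nu-2}\ge c\,\delta^{2\nu}\ell^{2\nu},
$$
where $\ell^{4\nu-2+d}=p^{(2\nu-2)/d}$ was used. Since $\ell^{2\nu}=p^\kappa$, both cases give the claimed bound. ∎

## Appendix C: Proof of Theorem 1

### C.1 Parameters

With $\alpha=\min(\nu,1)/2$, set
$$
\eta=\frac{\alpha}{d(7+2\nu)},\qquad a=\nu+d-\eta,\qquad \zeta_0=\frac{\alpha\eta}{200\,d(\nu+d)}.
$$
Fix an integer $N>\max(2\nu+d,16\nu/\eta)$. Then fix $\theta$ small enough for Lemma 2 and for (F3) in degree $N$.

Let $\zeta\in(0,\zeta_0]$ and $h=\delta p^{1/d}\le1$. Define
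$$
q=\delta p^{-4\zeta},\quad L=\delta p^{\zeta},\quad r=\delta p^{3\zeta},\quad R=hp^{-5\zeta},\quad L'=hp^{\zeta},\quad \varepsilon=C_1\delta^\nu p^{(5+2\nu)\eta},
$$
where $C_1\ge1$ is chosen in Lemma 6. Let $t$ be the largest scale $2^{-j}\rho_0$ not exceeding $hp^{-\eta/(8d)}$.

In Sects. C.2 to C.4, $p$ is larger than a constant, and constants may depend on $\zeta$. Then $2r\le t\le R/2$ and $t/R\le p^{-\eta/(16d)}$. The choices above imply
$$
(L'/R)^\nu(t/R)^\alpha\le p^{-c},\qquad R^\nu(t/R)^N\le\delta^\nu,\qquad \varepsilon\le Cp^{-2\nu\zeta}, \tag{13}
$$
$$
p^{4d\zeta}(L/q)^\nu\cdot\varepsilon\,(L'/R)^\nu(r/t)^\alpha\le C\delta^\nu p^{-\eta}. \tag{14}
$$
The last bound in (13) uses $\delta\le p^{-1/d}$. In (14), the exponent of $p$ is $(4d+11\nu+3\alpha)\zeta+\alpha\eta/(8d)-2\eta$, which is at most $-\eta$.

These three sections use (H1) only through the following weaker condition:
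$$
\mathrm E\,\#(X\cap B)\ge cn\rho^d\quad\text{for every test ball }B\text{ at scale }\rho\ge\delta p^\zeta. \tag{15}
$$
Moreover, $n$ enters only as the parameter in $\delta$, (H2), (15) and $p\le n$. It need not be the number of points. This is used in Sect. C.5.

### C.2 A deterministic criterion

Call the points of $X\cap B_{2r}$ *near points*. For a near point $y$, let $G_y$ be its group with $y$ removed. Consider the following conditions.

- **(E1)** The set $X$ is $L$-regular. There are at most $p^{4d\zeta}$ near points, at mutual distances at least $q$.
- **(E2)** Each $G_y$ is $L'$-regular, is disjoint from $B_R$, and satisfies $\mathrm{dist}(M_{G_y},S)\le2\varepsilon$.
- **(E3)** There is a set $Z\subset B_t$, $\theta$-dense in $B_t$, such that $\mathrm{dist}(M_{G_y\cup\{z\}},S)\le\varepsilon$ for all near points $y$ and all $z\in Z$.

**Lemma 5.** *Under (E1)–(E3), $\Delta\le C\delta^\nu p^{-\nu\zeta}$ and $v_{\mathcal A}(0)\le C\delta^{2\nu}p^{2\nu\zeta}$.*

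*Proof.* Let $\|f\|\le1$ with $P_{X_i}f(0)=0$ for all $i$. By (5), the first claim amounts to bounding $|P_Xf(0)|$.

For a near point $y$, let $u_y=P_{G_y}f$ and $\psi_y=\psi_{G_y}$. Conditions (E2) and (E3) give
$$
|u_y(0)|\le2\varepsilon,\qquad |P_{G_y\cup\{z\}}f(0)|\le\varepsilon\quad(z\in Z).
$$
By Lemma 4(ii) and (13), $\psi_y\ge1/2$ on $B_t$. The update formula then gives $|f-u_y|\le6\varepsilon$ on $Z$.

Fix a near point $y_*$, which exists by regularity, and write $u_*=u_{y_*}$. The function $g=u_y-u_*$ satisfies $|g|\le12\varepsilon$ on $Z$. By Lemma 4(i) and (13), its Taylor polynomial $Q$ of degree $N-1$ satisfies
$$
|g(z)-Q(z)|\le C\delta^\nu(|z|/t)^N,\qquad z\in B_t.
$$
Hence $|Q|\le C\varepsilon$ on $Z$. By (F3), $|\nabla Q|\le C\varepsilon/t$ on $B_t$, and therefore
$$
|g(y)-g(0)|\le C\varepsilon\,r/t. \tag{16}
$$

The set $G_y\cup\{y\}$ is one of the actual groups, so its prediction of $f(0)$ is exactly zero. By the update formula, $f(y)=u_y(y)-u_y(0)/\psi_y(y)$. Define $F=f-u_*+u_*(0)\beta$, which does not depend on $y$ and has norm at most $C$. Then
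$$
F(y)=g(y)-g(0)+u_y(0)\big(1-1/\psi_y(y)\big).
$$
By (16) and Lemma 4(ii), $|F(y)|\le C\varepsilon(L'/R)^\nu(r/t)^\alpha$ at every near point. Lemma 3 and (14) now give
$$
|P_XF(0)|\le C\delta^\nu p^{-\eta}+CL^\nu(L/r)^\nu\le C\delta^\nu p^{-\nu\zeta}.
$$

Since $G_{y_*}\subset X$, one has $P_Xu_*=u_*$. Consequently,
$$
P_Xf(0)=P_XF(0)+u_*(0)\,e_X(\beta).
$$
By Lemma 2 and (13), the last term is at most $C\varepsilon L^\nu\le C\delta^\nu p^{-\nu\zeta}$ in modulus. This proves the first claim. The second follows because $v_{full}(0)\le CL^{2\nu}$. ∎

### C.3 Sub-models are close to a space of small dimension

Write $X'=X\setminus B_{2r}$ and $X'_i=X_i\setminus B_{2r}$.

**Lemma 6.** *For $C_1$ large enough, there is a deterministic space $V$ of dimension at most $Cp^{1-\eta}$ such that $\mathrm P(\mathrm{dist}(M_{X'_1},V)>\varepsilon/2)\le Cp^{-\eta}$.*

*Proof.* Let $G=X'_1$. By (12) and (15), its expected count in a test ball at scale $\rho\ge L'$ is at least $c(\rho/h)^d$. By (10),
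$$
\mathrm P(G\text{ is not }L'\text{-regular})\le C\exp(-cp^{d\zeta}). \tag{17}
$$

*Kriging weights.* Write $M_G=\sum_{z\in G}w_zY(z)$. For $z\in G$, define
$$
\varphi_z(y)=\beta_{h/2}(y-z)\prod_{z'}\frac{(y-z')\cdot(z-z')}{|z-z'|^2},\qquad \Pi_z=\prod_{z'}\frac{C_2h}{|z-z'|},
$$
where the products run over $z'\in G$ with $0<|z-z'|\le h$. The function $\varphi_z$ equals $1$ at $z$ and vanishes on the rest of $G$, so $w_z=\varphi_z(0)-e_G(\varphi_z)$.

Rescale by $h$ and use that $C^{\lceil s\rceil}(B_1)$ is a Banach algebra. For a suitable $C_2$, this gives $\|\varphi_z\|_\infty\le C\Pi_z$ and $\|\varphi_z\|\le Ch^{-\nu}\Pi_z$. If $|z|\ge2h$, then $\varphi_z$ vanishes on $B_{|z|/2}$. When $G$ is $L'$-regular, Lemma 2 and $\zeta(\nu+a)\le\eta$ therefore yield, for all $z\in G$,
$$
|w_z|\le Cp^\eta\,\Pi_z\,(1+|z|/h)^{-a}. \tag{18}
$$

Fix $b\in(d/(d+\eta),1)$, and note that $b>1/2$. By independence, (H2) and $b<d$,
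$$
\mathrm E[\Pi_{x_j}^b\mid x_j,\ x_j\in G]\le\exp\Big(\frac1p\sum_{l\ne j}\mathrm E\Big[\Big(\frac{C_2h}{|x_l-x_j|}\Big)^b\mathbf 1_{|x_l-x_j|\le h}\,\Big|\,x_j\Big]\Big)\le\exp(Cnh^d/p)\le C.
$$
Let $\Lambda=\sum_{z\in G}\Pi_z(1+|z|/h)^{-d-\eta}$. Subadditivity of $u\mapsto u^b$ and (12) give
$$
\mathrm E[\Lambda^b]\le\frac Cp\sum_j\mathrm E\big[(1+|x_j|/h)^{-b(d+\eta)}\big]\le C.
$$
Thus, with probability at least $1-Cp^{-\eta}$, the set $G$ is $L'$-regular and $\Lambda\le p^{2\eta}$. Work on this event.

*The space $V$.* Let $\tau=p^{-(1-2\eta)/d}$ and $R_*=\min(h/\tau,R_D)$. Consider the graded mesh
$$
\Gamma=\bigcup_{j\ge0:\ 2^j\le4/\tau}\big(\tau2^jh\,\mathbb Z^d\cap B_{2^{j+1}h}\big),\qquad V=\mathrm{span}\{Y(y):y\in\Gamma\}.
$$
Then $\dim V\le C\tau^{-d}\log(8/\tau)\le Cp^{1-\eta}$.

Let $f$ vanish on $\Gamma$, with $\|f\|\le1$. For $|z|\le2R_*$, apply Lemma 1 on a ball centered at $z$ with radius of order $\tau(h+|z|)$. This gives $|f(z)|\le C(\tau h)^\nu(1+|z|/h)^\nu$. By (18),
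$$
|P_G(\beta_{R_*}f)(0)|\le C(\tau h)^\nu p^\eta\,\tau^{-2\eta}\Lambda\le C(\tau h)^\nu p^{5\eta}.
$$

The remainder $(1-\beta_{R_*})f$ vanishes on $B_{R_*}$, and has norm at most $C$ by Lemma 1 on $B_{2R_*}$. If $R_*=R_D$, its Kriging prediction is zero. Otherwise Lemma 2 bounds this prediction by $CL'^\nu(L'\tau/h)^a\le C(\tau h)^\nu p^\eta$. Since $\tau h=\delta p^{2\eta/d}$, the result follows from (5). ∎

The next lemma rests on the negative second moment identity (Tao and Vu, 2010).

**Lemma 7.** *Suppose that $l$ vectors of a Hilbert space are within $\varepsilon/2$ of a space of dimension $J$, and that each is at distance more than $\varepsilon$ from the span of the others. Then $l\le2J$.*

*Proof.* Assume $l>J$. The Gram matrix is invertible, and the diagonal entries of its inverse are the inverse squared distances in the statement. The trace of the inverse is thus at most $l/\varepsilon^2$. By the Eckart–Young theorem, the $l-J$ smallest eigenvalues of the Gram matrix sum to at most $l\varepsilon^2/4$. Cauchy–Schwarz gives $(l-J)^2\le l^2/4$. ∎

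### C.4 The criterion holds with high probability

**Lemma 8.** *Conditions (E1)–(E3) hold with probability at least $1-Cp^{-d\zeta}$.*

*Proof.* By (12), the expected number of near points is at most $Cp^{3d\zeta}$. By (H2), the expected number of pairs of near points within distance $q$ is at most $Cp^{3d\zeta}nq^d=Cp^{-d\zeta}$. With (10) and (15), this settles (E1).

For a set $T$ of $\lfloor p/2\rfloor$ labels, let $S_T=\mathrm{span}\{M_{X'_l}:l\in T\}$. For $i\notin T$, let
$$
\pi(X)=\mathrm P\big(\mathrm{dist}(M_{X'_i},S_T)>\varepsilon\mid X\big).
$$
By symmetry, this does not depend on $(T,i)$. The variables $M_{X'_l}$ with $l\in T\cup\{i\}$ are exchangeable. By Lemma 7, at most $2\dim V$ of them are both within $\varepsilon/2$ of $V$ and farther than $\varepsilon$ from the span of the others. Lemma 6 then gives
$$
\mathrm E[\pi(X)]\le Cp^{-\eta}+4\dim V/p\le Cp^{-\eta}. \tag{19}
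$$

By the Markov and Chernoff inequalities, outside an event of probability $Cp^{-d\zeta}$, the design satisfies (E1) and the following:

- One has $\pi(X)\le p^{-\eta/2}$ and $\#(X\cap B_t)\le p$.
- Every test ball at scale $t$ contains at least $c_2p^{1-\eta/8}$ points of $X'$, for a constant $c_2>0$.

Condition on such a design. With probability at least $1-p^{8d\zeta-1}$, the near points have distinct labels. Condition on these labels, call their set $I$, and choose $T$ disjoint from $I$. The labels on $X'$ remain independent and uniform. Moreover $S_T\subset S$, and the sets $G_y$ are the $X'_i$ with $i\in I$.

*Condition (E2).* Its conditional failure probability is at most
$$
p^{4d\zeta}\Big(p^{-\eta/2}+\#(X\cap B_R)/p+\mathrm P(X'_1\text{ is not }L'\text{-regular}\mid X)\Big).
$$
By (12) and (17), the expectation of this bound is at most $Cp^{-d\zeta}$.

*Condition (E3).* Call $z\in X'\cap B_t$ *bad for $i\in I$* if its label is outside $T$ and $\mathrm{dist}(M_{X'_i\cup\{z\}},S_T)>\varepsilon$. As long as the label of $z$ is outside $T$, its value affects neither $X'_i\cup\{z\}$ nor $S_T$. Hence, under the present conditioning,
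$$
\mathrm P(z\text{ is bad for }i)=(p-\#T)\,\mathrm P\big(z\in X'_i,\ \mathrm{dist}(M_{X'_i},S_T)>\varepsilon\big).
$$
Sum over $z$ and apply Cauchy–Schwarz. The binomial variable $\#(X'_i\cap B_t)$ has second moment at most $2$, so the expected number of points bad for $i$ is at most $p\sqrt{2\pi(X)}$.

The expected number of points bad for some $i\in I$ is thus at most $2p^{1+4d\zeta-\eta/4}$. With probability at least $1-Cp^{4d\zeta-\eta/8}\geq 1-Cp^{-d\zeta}$, there are fewer than $c_2p^{1-\eta/8}/4$ of them. By Chernoff's inequality, each test ball at scale $t$ contains at least that many points of $X'$ with label outside $T$, except with exponentially small probability. Choosing in each test ball such a point that is not bad gives the set $Z$. ∎

### C.5 From probability to expectation

For bounded $p$, (4) follows from $\Delta^2\le v_1(0)$ and (11). Let $p$ be large. Lemmas 5 and 8 with $\zeta=\zeta_0$ give
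$$
\mathrm P\big(\Delta^2>C\delta^{2\nu}p^{-2\nu\zeta_0}\big)\le Cp^{-d\zeta_0}. \tag{20}
$$

It remains to control $\Delta$ on the exceptional event. Let $\zeta_1=\zeta_0\min(1,d/(4\nu))$. Split the labels into a fixed number $J$ of blocks, of sizes $p_1,\dots,p_J$ differing by at most one. Condition on the block to which each index $j$ is assigned, but not on the locations. The $J$ labeled sub-designs are then independent. Each has independent points, uniform labels within its block, and satisfies (H2).

For a test ball $B$ at scale $\rho\ge\delta p_b^{\zeta_1}$, the conditional expected count of block $b$ is
$$
\sum_j\mathbf 1_{\{j\text{ is assigned to block }b\}}\,\mathrm P(x_j\in B).
$$
This is a sum of independent variables in $[0,1]$, with mean at least $cn\rho^d/J$ by (H1). By Chernoff's inequality and a sum over scales, with probability at least $1-C\exp(-cp^{d\zeta_1})$, every block satisfies (15) with parameters $(n,p_b,\zeta_1)$ and a constant depending on $J$.

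On this event, Lemmas 5 and 8 apply to each block. The variance $v_{\mathcal A}(0)$ is at most the nested Kriging variance obtained from any single block. Conditional independence gives
$$
\mathrm P\big(v_{\mathcal A}(0)>C\delta^{2\nu}p^{2\nu\zeta_1}\big)\le Cp^{-Jd\zeta_1}. \tag{21}
$$

Finally, $\Delta^2\le v_{\mathcal A}(0)\le v_1(0)$. Combining (20), (21), (11) and Cauchy–Schwarz yields
$$
\mathrm E[\Delta^2]\le C\delta^{2\nu}\Big(p^{-2\nu\zeta_0}+p^{2\nu\zeta_1-d\zeta_0}+p^{2\nu/d-Jd\zeta_1/2}\Big).
$$
For $J$ large enough, this proves (4) with $\gamma=\zeta_0\min(2\nu,d/2)$. ∎

## Appendix D: Proofs for Sect. 4

*Proof of Proposition 2.* Let $L$ be the smallest number $2^j\delta$, $j\ge0$, for which $X$ is $L$-regular. By (H1) and (10), $\mathrm P(L>u)\le C\exp(-cnu^d)$ for all $u>0$.

Let $X_i$ contain $X\cap B_R$. Since $M_{X_i}$ is the projection of $M_X$ on the span of $Y(X_i)$, (5) gives
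$$
\Delta\le\mathrm{dist}(M_X,M_{X_i})=\sup\{|P_Xf(0)|:\ \|f\|\le1,\ f=0\text{ on }X_i\}.
$$
If $L\le R/2$, Lemma 3 with $r=R/2$ bounds this by $CL^\nu(L/R)^a$, because its first term vanishes. Otherwise use $\Delta^2\le k(0,0)$. Taking expectations concludes the proof. ∎

*Proof of Proposition 3.* Choose orthonormal vectors $e_1,e_2$, with $e_1$ normal to the hyperplane in case (ii). Let $y_\pm=\sigma\delta(e_1\pm e_2)$.

For large $n$, the points $x_4,\dots,x_n$ all avoid $B_\delta$ with probability bounded below. By (10), this remains true if they are also required to form a $C_3\delta$-regular set, for a large constant $C_3$ independent of $\sigma$. Work on this event. Suppose also that $x_1$ and $x_2$ are within $\sigma^2\delta$ of $y_+$ and $y_-$ respectively, and that $x_3$ is within $\sigma^2\delta$ of $-y_+$ or of $-y_-$.

*Full Kriging weights.* Suppose first that $x_3$ is near $-y_+$, and let $b=\min(\nu-1,1)/2$. If $f$ vanishes on $X$ and $\|f\|\le1$, Lemma 1 bounds the $C^{1,b}(B_1)$ norm of $f(\delta\,\cdot)$ by $C\delta^\nu$. The midpoint of $x_1$ and $x_3$ is within $\sigma^2\delta$ of $0$, so $|f(0)|\le C\sigma^{1+b}\delta^\nu$. Hence $|e_X(f)|\le C\sigma^{1+b}\delta^\nu\|f\|$ for all $f\in H$.

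Apply this to $\beta_{\delta/2}$ times each barycentric coordinate of the triangle $x_1x_2x_3$ projected on the plane $(e_1,e_2)$. These functions have norm at most $C\sigma^{-1}\delta^{-\nu}$. The full Kriging weights of $x_1$ and $x_2$ are therefore
$$
(\lambda_1,\lambda_2)=(1/2,0)+O(\sigma^b).
$$
If $x_3$ is near $-y_-$, the same argument gives $(\lambda_1,\lambda_2)=(0,1/2)+O(\sigma^b)$.

*A function invisible to all sub-models.* Suppose that $x_1$ and $x_2$ belong to one group and $x_3$ to another. This has probability at least $1/(2p)$ in case (i), and is automatic in case (ii). Let $(w_1,w_2)$ be the weights of $x_1,x_2$ in their sub-model, and let $(u_1,u_2)$ be a unit vector orthogonal to it. Neither depends on $x_3$. The function
$$
f=u_1\beta_{\sigma\delta/4}(\cdot-x_1)+u_2\beta_{\sigma\delta/4}(\cdot-x_2)
$$
satisfies $P_{X_i}f(0)=0$ for all $i$ and $\|f\|\le C(\sigma\delta)^{-\nu}$. Also $P_Xf(0)=u_1\lambda_1+u_2\lambda_2$.

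Fix $\sigma$ small. For at least one of the two balls allowed for $x_3$, one has $|P_Xf(0)|\ge1/4$ throughout that ball, and hence $\Delta\ge c\delta^\nu$ by (5).

The event just described has probability at least $cn^{-3}/p$ in case (i) and $cn^{-3}$ in case (ii). The corresponding events for distinct ordered triples of indices are disjoint. Summing over triples proves both bounds. ∎

## Appendix E: Proof of Proposition 4

The groups are now independent samples of size $m$ from the design law $\mu$. Keep the parameters of Sect. C.1, so that $h=m^{-1/d}$. Lemma 5 is deterministic, and the proofs of (11) and of the bound for (E1) are unchanged. The proof of Lemma 6 applies to $G=X_1$, with sums over the $m$ points of the group replacing $p^{-1}$ times sums over all points. Let $S_{-i}$ be the span of the sub-models other than $M_{X_i}$. As in (19),
$$
\mathrm P\big(\mathrm{dist}(M_{X_i},S_{-i})>\varepsilon\big)\le Cp^{-\eta}. \tag{22}
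$$

For each test ball $B$ at scale $t$, draw an auxiliary point $z_B$ from $\mu(\cdot\mid B)$. Draw also $z_*$ from $\mu$ conditioned on $|z|>\rho_0/2$. These points are independent of the design.

Fix an index $j$ in group $i$ and let $G=X_i\setminus\{x_j\}$. The pair $(G,S_{-i})$ is independent of $x_j$. Call $z$ *bad for $j$* if $\mathrm{dist}(M_{G\cup\{z\}},S_{-i})>\varepsilon$. By (22), $z_*$ is bad for $j$ with probability at most $Cp^{-\eta}$. By exchangeability within the group and Cauchy–Schwarz,
$$
m\mu(B)\,\mathrm P(z_B\text{ is bad for }j)=\mathrm E\big[\#(X_i\cap B)\,\mathbf 1_{\mathrm{dist}(M_{X_i},S_{-i})>\varepsilon}\big]\le Cp^{-\eta/2}.
$$
Since $m\mu(B)\ge cp^{-\eta/8}$, the point $z_B$ is bad for $j$ with probability at most $Cp^{-3\eta/8}$. The probability that $G$ meets $B_R$ or is not $L'$-regular is at most $Cp^{-5d\zeta}$.

All these events are independent of $x_j$, and $\sum_j\mathrm P(x_j\in B_{2r})\le Cp^{3d\zeta}$. With probability at least $1-Cp^{-d\zeta}$, none of them occurs for any near point. Then (E3) holds with $Z$ the set of the $z_B$.

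It remains to bound $\mathrm{dist}(M_G,S)$. As in the proof of Proposition 2, Lemma 3 with radius $\rho_0/4$ gives
$$
\mathrm{dist}(M_{G\cup\{z_*\}},M_G)\le CL'^{\,\nu+a}\le Ch^{2\nu}p^\eta\le C\delta^\nu p^\eta,
$$
where $h^2\le\delta$ because $p\le m$. This is at most $\varepsilon$ for large $p$. Since $z_*$ is not bad, (E2) follows.

Lemma 8 therefore holds for groups of equal size. Disjoint blocks of groups are independent and satisfy the same assumptions, so (21) holds as well. The end of Sect. C.5 gives (4), and Corollary 1(i) follows as before. ∎
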